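\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\KhR}{\mathrm{KhR}}
\newcommand{\Foam}{\mathrm{Foam}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}
\title{Skein lasagna modules without local finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every non-trivial knot gives rise to compact contractible 4-manifolds whose Khovanov skein lasagna module is infinite dimensional in the single bidegree $(0,0)$. This answers in the negative the question of Manolescu, Walker and Wedrich whether simple connectivity forces local finiteness, and shows that contractibility does not force it either.
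\end{abstract}

\maketitle

\section{Introduction}

The skein lasagna module $\cS(W;L)$ of Morrison, Walker and Wedrich \cite{MoWW} extends Khovanov homology to a link $L$ in the boundary of a compact oriented smooth 4-manifold $W$. It is strong enough to distinguish exotic pairs \cite{RW}. It is graded by a homological degree, a quantum degree and a class in $H_2(W,L)$, and is called \emph{locally finite} if every graded piece is finite dimensional.

Manolescu and Neithalath asked whether local finiteness always holds \cite[Question 1.7]{MN}. Manolescu, Walker and Wedrich showed that it fails for $S^1\times B^3$ with four parallel circles in the boundary, and asked whether it holds when $W$ is simply connected \cite[Question 1.6]{MWW}. Their example depends on the 1-handle, and it becomes locally finite in the variant of the theory built in \cite{RSWWZ}. We have not found an answer to their question in the literature. The usual source of lower bounds is the Lee deformation, which for $L=\emptyset$ has a basis indexed by $H_2(W)\times H_2(W)$ \cite[\S1.2]{RW}. For a contractible manifold it is one dimensional.

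Here we show that local finiteness fails even when $W$ is contractible and $L$ is empty. The phenomenon resembles that of the Manx knots of Lee and van der Veen \cite{LV}. In their state sum the degree is constant along a line of states. About $n/2$ terms therefore share the top degree of the $n$-colored Jones polynomial, and since these do not cancel, the leading coefficient is unbounded. A skein lasagna module is also assembled from larger and larger cables, and we find a line of states in it: the parallel copies of a torus. The work is again to exclude cancellation. We do so with a linear map to $\Q[z]$ that reads off the position of a state on the line.

Let $K$ be a non-trivial knot with exterior $E$, let $I=[0,1]$, and let $m<0$. We define $W(K,m)$ by attaching a 2-handle to $E\times I$ along a meridian $\mu\subset\partial E\times\{\frac12\}$, with framing $m$ relative to that torus.\footnote{The sign of $m$ refers to the boundary orientation. Reflecting $I$ shows that both orientations of $E\times I$ give the same oriented manifold.} Up to homotopy this adds a meridian disk to $E$, so $W(K,m)$ is contractible. The simplest example comes from the trefoil and $m=-1$. For suitable double twist knots these manifolds are, up to orientation, the infinite order corks of Gompf \cite{Go}.

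Section 2 recalls the skein lasagna module and reduces its study for $W(K,m)$ to foams over a planar surface. Section 3 constructs the map to $\Q[z]$ and ends with our result, Theorem \ref{t.main}.

\section{Skein lasagna module}

We work over $\Q$. We write $\KhR$ for $\mathfrak{gl}_2$ link homology in the conventions of \cite{MoWW}. Up to regrading it is the Khovanov homology of the mirror image.

\begin{defn}
A \emph{filling} of $(W,L)$ consists of disjoint input balls $B_i$ in the interior of $W$, a framed oriented surface $\Sigma$ in their complement that is bounded by $L$ and by links $L_i\subset\partial B_i$, and labels $v_i\in\KhR(L_i)$. Its bidegree is $\sum_i\deg v_i+(0,-\chi(\Sigma))$.

By \cite{MoWW}, a filling of the 4-ball has a value in $\KhR(L)$. This value is isotopy invariant and compatible with inserting fillings into input balls. The module $\cS(W;L)$ is spanned by all fillings, modulo multilinearity, isotopy, and the replacement of a filled 4-ball by one input ball labeled with its value.
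\end{defn}

We omit $L$ when it is empty, and write $\cS_{h,q}$ for the part of bidegree $(h,q)$.

Suppose $W$ is obtained from $Z$ by attaching 2-handles along a framed link $\cK$. Let $\cK(\mathbf a,\mathbf b)$ be the cable that replaces the $i$-th component by $a_i$ strands in one direction and $b_i$ strands in the other. The two-handle formula of \cite{MN} and \cite[\S3.1]{MWW} says that capping off the strands with parallel cores gives an isomorphism
\begin{equation}\label{e.handle}
\Big(\bigoplus_{\mathbf a,\mathbf b}\cS(Z;\cK(\mathbf a,\mathbf b))\Big)\Big/\sim\ \ \cong\ \cS(W),
\end{equation}
where the relations are
\begin{equation}\label{e.rel}
\sigma v\sim v,\qquad \psi v\sim0,\qquad \dot\psi v\sim v .
\end{equation}
Here $\sigma$ is the cobordism that moves the strands of one cable by a braid respecting their directions. The cobordism $\psi$ is an annulus that creates two opposite strands, and $\dot\psi$ is the same annulus with a dot. The relations preserve $\mathbf a-\mathbf b$. We will only need the summands with $\mathbf a=\mathbf b=\mathbf r$. For these we write $\cK(\mathbf r)$, and we place the strands side by side with alternating directions.

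The building blocks of $\KhR$ are webs and foams with edges and facets labeled $1$ or $2$. For an oriented surface $Q$, let $\Foam(Q)$ be the additive category of webs in $Q$ and dotted foams in $Q\times I$, modulo isotopy and Blanchet's local relations. In this category we ignore the quantum grading. Deleting everything labeled $2$ turns a web $\omega$ into a curve system $c(\omega)$ and a foam $F$ into a dotted surface $c(F)$. We use the following facts from \cite{Bl,BHPW,ETW,QW}.

\begin{enumerate}
\item[(F1)] A closed foam $F\subset\mathbb R^3$ has an evaluation $\ev F\in\Q$, which is multiplicative and respects the local relations. In a ball, $F$ equals $\ev F$ times the empty foam. Up to sign, $\ev F$ is a product over the components of $c(F)$. A sphere with one dot contributes $1$, a torus without dots contributes $2$, and anything else contributes $0$.

\item[(F2)] Webs in a disk with the same boundary and isotopic curve systems are isomorphic. Morphisms between crossingless tangles in a disk are spanned by dotted unions of disks. The identity of a closed web $\omega$ in a disk is a signed sum of foams that factor through the empty web. Their surfaces arise from $c(\omega)\times I$ by cutting every neck and dotting one of the two new disks.

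\item[(F3)] A diagram of a link $L\subset Q\times I$ has a cube of resolutions $\br L$, which is a complex over $\Foam(Q)$. The oriented resolution of a crossing has degree $0$. The other resolution has degree $-1$ for a positive crossing and $+1$ for a negative one. Link cobordisms induce chain maps, which are built from local pieces and are isotopy invariant up to homotopy. The same holds for tangles. If $Q$ is a disk then $\KhR(L)=H^*\Hom(\emptyset,\br L)$.
\end{enumerate}

We need to extend the last fact from cobordisms to fillings. Let $P$ be a compact planar surface and $Z=P\times I\times[0,1]$. We think of the last coordinate as time, and orient $Z$ so that the top face has the orientation of $P\times I$.

\begin{prop}\label{p.theta}
Let $L_0$ and $L_1$ be links in the bottom and top faces of $Z$. There is a linear map
\[
\Theta:\cS(Z;\overline{L_0}\cup L_1)\longrightarrow H^*\Hom(\br{L_0},\br{L_1})
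\]
that preserves the homological degree, sends a dotted cobordism to its chain map, and commutes with gluing dotted cobordisms to either face.
\end{prop}

\begin{proof}
Call a filling a \emph{movie} if it is a sequence of Reidemeister moves, Morse moves and births. A birth is an input ball whose link $L_i$ appears as a split diagram in a small disk. Represent its label by a cycle $v_i:\emptyset\to\br{L_i}$ and assign to it the map $1\otimes v_i$, with the usual Koszul signs. Every movie then has a chain map.

We first prove local invariance. Suppose two movies differ only in a box $D\times I\times J$, where $D\subset P$ is a disk and $J$ is a time interval during which nothing moves over $\partial D$. Suppose also that inside the box they are isotopic as fillings. Let $f,g:\br S\to\br{S'}$ be the two maps of tangle complexes over $D$. Close up with the mirror image $\overline S$. The induced maps $\KhR(\overline S\cup S)\to\KhR(\overline S\cup S')$ are those that \cite{MoWW} assigns to two isotopic fillings, so they agree. Bending identifies $\Hom(\br S,\br{S'})$ with the complex computing $\KhR(\overline S\cup S')$. Under this identification $f$ is the image under $1\cup f$ of the cycle corresponding to the identity of $\br S$, and likewise for $g$. Hence $f$ and $g$ are homotopic, and so are the chain maps of the two movies.

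Now take any filling. Join the input balls to the bottom face by disjoint thin tubes that miss the surface. Choose their feet to project to disjoint disks away from the diagram of $L_0$. Pulling the balls down their tubes gives a movie that starts with the births and continues with an ordinary cobordism. Let $\Theta$ be its chain map. By (F3) this is unchanged when the filling and the tubes are isotoped together with the feet fixed.

The manifold $Z$ deformation retracts onto its bottom face, and homotopic arcs in a 4-manifold are isotopic. So any two systems of tubes differ by isotopies as above and by three moves: sliding a foot along the bottom face, giving a tube a full twist, and passing a tube through the surface. A slide is a sequence of short slides, each taking place over a disk. The other two moves can be pushed down the tube until they take place in a box around its foot. In every case the movie changes inside a box by an isotopy of fillings, so local invariance applies.

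Finally, suppose a filled ball is replaced by its value. Run the tubes of the small balls inside the tube of the large one. The two chain maps then agree by the definition of the value. The stated properties of $\Theta$ follow from the construction, (F3) and local invariance.
\end{proof}

To apply this to $W=W(K,m)$, put $K$ in bridge position with $b$ bridges. The bridge sphere meets $E$ in a planar surface $P$ with $2b$ boundary circles. Then $E$ is obtained from $P\times[0,1]$ by attaching 2-handles along disjoint curves $\alpha_1,\dots,\alpha_{b-1}$ in $P\times\{0\}$ and $\beta_1,\dots,\beta_{b-1}$ in $P\times\{1\}$. For $\mu$ we take a curve in $P\times\{1\}$ that is parallel to a boundary circle and misses the $\beta_i$.

Multiplying by $I$, we see that $W$ is obtained from $Z$ by attaching 2-handles along
\[
\cK=\alpha_1\cup\dots\cup\alpha_{b-1}\cup\beta_1\cup\dots\cup\beta_{b-1}\cup\mu .
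\]
The $\alpha_i$ and $\beta_i$ have the blackboard framing, so their cables have no crossings. The only crossings of $\cK(\mathbf r)$ are in the cable of $\mu$, which has $|m|$ left-handed full twists.

\section{The lack of finiteness}

Let $T^j\subset E\times\{\frac12\}$ consist of $j$ boundary parallel tori with alternating orientations and the product framing. This is our line of states. Since $\chi(T^j)=0$, all the $T^j$ lie in $\cS_{0,0}(W)$. To separate them we first remove the twisted cable of $\mu$, and then evaluate the remaining foam in $E$.

Put $t=-m\geq1$. Let $\Delta_r$ consist of $t$ left-handed full twists on $2r$ strands with alternating directions, and let $U_r$ be its closure in the plane. Every crossingless tangle with these endpoints can be oriented to match them.

\begin{lemma}\label{l.twist}
\begin{enumerate}
\item[(a)] The complex $\br{\Delta_r}$ is homotopy equivalent to a bounded complex of crossingless tangles in which those with $2k$ through strands occur only in degrees $\leq-2tk^2$.
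\item[(b)] For $r\geq1$, the space $\KhR^0(U_r)$ is spanned by the images of $\KhR^0(U_{r-1})$ under dotted and undotted annuli between adjacent strands.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) by induction, the case $r=0$ being trivial. Let $r\geq1$ and $N=2tr^2$. The inverse braid $\Delta_r^{-1}$ has $N$ negative crossings, namely those between opposite strands. At each of its crossings the vertical smoothing has the higher degree. So the top term of $\br{\Delta_r^{-1}}$ lies in degree $N$, and by (F2) it is the identity tangle $\mathbf 1$. All other terms have fewer than $2r$ through strands.

Write $[N]$ for lowering degrees by $N$. We obtain an exact triangle $Y\to\mathbf 1\to\br{\Delta_r^{-1}}[N]$, where $Y$ is a complex of tangles with fewer than $2r$ through strands, concentrated in degrees $\leq0$. Composing with $\Delta_r$ gives an exact triangle
\begin{equation}\label{e.triangle}
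\br{\Delta_r}\,Y\longrightarrow\br{\Delta_r}\longrightarrow\mathbf 1[N].
\end{equation}
The property in (a) is preserved by extensions and by lowering degrees, and $\mathbf 1[N]$ has it. So it suffices to check it for $\br{\Delta_rX}$, where $X$ is a term of $Y$ with $2k<2r$ through strands. Cups slide through full twists, so $\Delta_rX$ is isotopic to $X$ with $\Delta_k$ inserted on its through strands. The induction hypothesis now proves (a).

For (b), close up \eqref{e.triangle} in the plane and take homology in degree $0$. The third term contributes nothing since $N>0$. Each $\br{\Delta_rX}$ lives in degrees $\leq0$. Therefore $\KhR^0(U_r)$ is spanned by the images of the closures of $\Delta_rX$, where $X$ runs over the terms of $Y$ in degree $0$.

Such an $X$ has a single cup and cap, on two adjacent strands, and by (F2) the map $X\to\mathbf 1$ is a combination of dotted saddles. The closure of $\Delta_rX$ is $U_{r-1}$ together with a split circle, which bounds the cut-open annulus between the two strands. The homology of this circle is spanned by its dotted and undotted birth. A birth followed by the saddle is the annulus, and (b) follows.
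\end{proof}

Let $A\subset P$ be an annular neighborhood of $\mu$. Let $C_r$ be the complex over $\Foam(A)$ of the cable of $\mu$ with $r$ strands in each direction. It is the closure of $\br{\Delta_r}$ around $A$.

\begin{lemma}\label{l.phi}
There are chain maps $\phi_r:C_r\to\emptyset$ over $\Foam(A)$ such that $\phi_0=1$ and, up to homotopy,
\[
\phi_r\,\sigma=\phi_r,\qquad\phi_{r+1}\,\psi=0,\qquad\phi_{r+1}\,\dot\psi=\phi_r .
\]
\end{lemma}

\begin{proof}
We first find such maps after including $A$ in a disk $D$, where the cable becomes $U_r$. Let $X_m$ be the 4-ball with a 2-handle attached along the $m$-framed unknot. For $m<0$, the part of $\cS_{0,0}(X_m)$ in homology class $0$ is non-zero; see \cite{MN} and \cite[\S1.4]{RW}. By \eqref{e.handle} and Lemma \ref{l.twist}(b), the part of $\cS(X_m)$ in homological degree $0$ and class $0$ is spanned by the empty filling. So the empty filling is non-zero.

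Choose a functional that takes the value $1$ on it. By \eqref{e.handle} this gives functionals on the spaces $\KhR^0(U_r)$ satisfying the three relations. Over $\Foam(D)$, such functionals are the same as homotopy classes of chain maps $\br{U_r}\to\emptyset$.

We claim that the inclusion $A\subset D$ induces a bijection on homotopy classes of chain maps $C_r\to\emptyset$. Since $\sigma$, $\psi$ and $\dot\psi$ are supported over $A$, the claim lifts both the maps and the relations.

By Lemma \ref{l.twist}(a) we may assume that $C_r$ vanishes in positive degrees, and that $C_r^0$ and $C_r^{-1}$ consist of closures of tangles without through strands. These closures lie in a disk in $A$, so by (F2) they are sums of empty webs. Over $A$ as over $D$, a homotopy class is then just a morphism $C_r^0\to\emptyset$ whose composite with the differential from $C_r^{-1}$ is zero. It remains to see that the empty web has only scalar endomorphisms over $A$. Apply (F2) along a meridian disk of the solid torus $A\times I$. This writes any closed foam as a combination of foams contained in a ball, and those are scalars by (F1).
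\end{proof}

We turn to the evaluation. Embed $E$ in $\mathbb R^3$. For a closed foam $F\subset E$, let $\tau(F)$ be the number of components of $c(F)$ that are $\pi_1$-injective tori in $E$, and set
\[
\ev F_z=\ev F\,z^{\tau(F)}\in\Q[z].
\]

\begin{lemma}\label{l.weight}
Let $B\subset E$ be a ball, and let $\sum_ia_iF_i$ be a combination of foams in $B$ that vanishes modulo the local relations. Then $\sum_ia_i\ev{F_i\cup G}_z=0$ for every foam $G$ outside $B$ that closes them up.
\end{lemma}

\begin{proof}
Apply (F2) to the boundary web, in a collar of $\partial B$. This gives
\begin{equation}\label{e.cut}
\ev{F_i\cup G}=\sum_k\epsilon_k\,\ev{F_i\cup u_k}\,\ev{w_k\cup G},
\end{equation}
where the signs $\epsilon_k$ and the foams $u_k,w_k$ do not depend on $i$, and $F_i\cup u_k$ lies in a ball. We claim that $\tau(F_i\cup G)=\tau(w_k\cup G)$ whenever the $k$-th term is non-zero.

Let $S$ be a component of $c(F_i\cup G)$, with $d$ dots. Each cut raises the Euler characteristic by two and adds one dot. By (F1), every piece obtained from $S$ has Euler characteristic equal to twice its number of dots. Hence $\chi(S)=2d$, so $S$ is a sphere or a torus. There are three cases.
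\begin{itemize}
\item If $S$ is a sphere, all its pieces are spheres.
\item If $S$ is a torus and some cutting curve is essential in $S$, all pieces are again spheres. That curve lies on $\partial B$, so $S$ is not $\pi_1$-injective.
\item If $S$ is a torus and no cutting curve is essential, exactly one piece is a torus. It is obtained from $S$ by exchanging disks, so it is $\pi_1$-injective if and only if $S$ is.
\end{itemize}
Thus cutting preserves $\tau$. A ball contains no $\pi_1$-injective torus, and the claim follows.

Consequently \eqref{e.cut} remains true with $\ev{F_i\cup G}_z$ on the left and $\ev{w_k\cup G}_z$ on the right. Multiply by $a_i$ and sum over $i$. The result is zero because $\sum_ia_i\ev{F_i\cup u_k}=0$ for every $k$.
\end{proof}

We can now define $\Lambda:\cS(W)\to\Q[z]$ using \eqref{e.handle}. It is zero on the summands with $\mathbf a\neq\mathbf b$, and in non-zero homological degrees. Let $v\in\cS(Z;\cK(\mathbf r))$ have homological degree $0$, and let $r$ be the entry of $\mathbf r$ belonging to $\mu$. Then
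\[
(1\sqcup\phi_r)\circ\Theta(v)
\]
is a homotopy class of chain maps from the cable of the $\alpha_i$ to the cable of the $\beta_i$. Both complexes are concentrated in degree $0$, so this is simply a morphism in $\Foam(P)$. Cap it off with parallel cores of the 2-handles of $E$, and apply $\ev{\,\cdot\,}_z$. The result is $\Lambda(v)$. It is well defined by Lemma \ref{l.weight}.

We must check the relations \eqref{e.rel}. On the cable of $\mu$ they hold by Proposition \ref{p.theta} and Lemma \ref{l.phi}. Consider the cable of $\beta_i$; the case of $\alpha_i$ is the same upside down. The maps induced by $\sigma$, $\psi$ and $\dot\psi$ are combinations of foams in $A_i\times I$, where $A_i$ is the attaching annulus. The union of $A_i\times I$ and the 2-handle of $E$ is a ball. Identify it with $D\times I$, for a disk $D\supset A_i$, so that the cores become nested caps.

As a link cobordism over $D$, the cobordism $\sigma$ followed by the caps is isotopic to the caps alone. The annulus $\psi$ or $\dot\psi$ followed by the caps is isotopic to the remaining caps together with a split unknotted sphere, undotted or dotted. These spheres have the values $0$ and $1$ that appear in \eqref{e.rel}. By (F3) the three relations therefore hold in $\Foam(D)$ after capping, and by Lemma \ref{l.weight} they hold for $\Lambda$.

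Finally we evaluate on the line of states. The surface $T^j$ misses the handle on $\mu$. It meets each 2-handle of $E$ in $2j$ parallel cores with alternating orientations, and we orient the attaching curves so that this pattern matches that of our cables. The rest of $T^j$ is a cobordism without crossings, which $\Theta$ sends, up to sign, to the same surface regarded as a foam. As $K$ is non-trivial, each of the $j$ tori is $\pi_1$-injective in $E$. So
\[
\Lambda(T^j)=\pm(2z)^j .
\]
These polynomials are linearly independent, and we have proved the following.

\begin{theorem}\label{t.main}
Let $K$ be a non-trivial knot and $m<0$. Then the skein lasagna module of the compact contractible 4-manifold $W(K,m)$ is not locally finite.

In fact the fillings $T^0,T^1,T^2,\dots$ are linearly independent in $\cS_{0,0}(W(K,m))$. The cables with at most $n$ strands on each handle thus contribute at least $\lfloor n/2\rfloor+1$ dimensions to this one bidegree.
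\end{theorem}

It follows that the integral module has infinite rank in bidegree $(0,0)$. The example also spreads to other homotopy types, because $\cS$ takes boundary connected sums to tensor products \cite{MN}. If $X$ has non-empty boundary, then $X\natural W(K,m)$ is homotopy equivalent to $X$, and $\cS(X\natural W(K,m);L)$ is infinite dimensional in every degree where $\cS(X;L)$ is non-zero.

The same proof applies when negatively framed handles are attached along several parallel meridians, since Lemma \ref{l.phi} can be used in each annulus separately. View $P$ as a disk with $2b-1$ holes and take one meridian around each hole. These handles cancel all the 1-handles of $Z$. So local finiteness also fails for some 4-manifolds that are built from $B^4$ with 2-handles alone and have negative definite intersection form.

Our argument uses the sign of $m$ in Lemma \ref{l.twist}, and it uses the surface $c(F)$, which is special to $\mathfrak{gl}_2$. We make no claim for $m>0$, for $\mathfrak{gl}_N$ with $N>2$, or for closed manifolds.

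\medskip

{\bf Acknowledgement.} Several ideas above are borrowed. The line of states of equal degree has an analogue in \cite{LV}. Proposition \ref{p.theta} adapts the tubing construction of \cite{MoWW} to the foam categories of \cite{QW}, and is close in spirit to the use of Rozansky--Willis homology in \cite{RSWWZ}. Estimates like Lemma \ref{l.twist}(a) go back to Sto\v{s}i\'c \cite{St} and Rozansky \cite{Ro}; see also \cite{Wi}. The principle behind Lemma \ref{l.weight}, that incompressible surfaces stay independent under the Bar-Natan relations, is due to Asaeda and Frohman \cite{AF}.

\end{document}
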